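\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\sq}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Sums with a second order anticommutator]{Sums of regular self-adjoint operators with an anticommutator of second order}
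\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lesch and Mesland proved that the sum of two self-adjoint regular operators $S,T$ in a Hilbert $C^*$-module is self-adjoint and regular if a domain condition holds and $ST+TS$ is dominated by $S$ and $T$. We show that it is enough to dominate $(S+\lambda)^{-1}(ST+TS)$, so that the anticommutator may be of second order. A one-sided bound suffices, and for it we find the exact set of admissible constants. By contrast, their estimate cannot be replaced by a quadratic form bound, nor relaxed by a superlinear function of $S$. The sum still represents the Kasparov product. We deduce this from a product criterion which replaces Kucerovsky's positivity condition by a uniform a priori estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sum of two unbounded self-adjoint operators $S,T$ need not be self-adjoint, or even closed, on $\D(S)\cap\D(T)$. One expects it to be so if the anticommutator $[S,T]=ST+TS$ is small, and this paper asks how large it may be. We first recall the answers known in Hilbert spaces and in $KK$-theory.

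\subsection{Background in Hilbert spaces}
Okazawa \cite{Oka} and Sohr \cite{Sohr} gave criteria for sums of m-accretive operators in terms of lower bounds on inner products. For self-adjoint $S,T$ and $\lambda=\pm i\nu$, $\nu>0$, Sohr's condition reads
\begin{equation}\label{eq.sohr}
 \Re\inn{Tx,(S+\lambda)^{-1}x}\ge -a\|x\|^2,\qquad x\in\D(T),
\end{equation}
with $a<1$. Formally this says $[S,T]\ge-2a(S^2+\nu^2)$. The lower bound is of second order in $S$, but it may not involve $T$.

\subsection{Background in $KK$-theory}
Sums of self-adjoint regular operators in a Hilbert $C^*$-module arise in the construction of the unbounded Kasparov product. The sum theorems of \cite{Mes,KL,MR} require $[S,T]$ to be bounded relative to $S$. The most general one known to us is due to Lesch and Mesland \cite[Theorem 1.1]{LM}; see \cite{vdD1} for a second proof. Write $\sq x=\inn{x,x}$ and
\[
 \W=\D(S)\cap\D(T),\qquad \F=\{y\in\W: Sy\in\D(T),\ Ty\in\D(S)\}.
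\]
They show that $S+T$ is self-adjoint and regular on $\W$ if
\begin{equation}\label{eq.LM}
 \sq{[S,T]y}\le C_0\sq y+C_1\sq{Sy}+C_2\sq{Ty},\qquad y\in\F,
\end{equation}
and if the following domain condition holds.
\begin{itemize}
\item[(D)] For some core $\E$ of $T$ and all $\lambda\in i\R$ of large modulus, $(S+\lambda)^{-1}\E\subset\F$.
\end{itemize}
They also show that such a sum represents the Kasparov product. Van den Dungen \cite[Theorem 3.3]{vdD2} recovered this from a general criterion for a cycle $D$. It relaxes the positivity condition of Kucerovsky \cite{Kuc} to
\begin{equation}\label{eq.vdD}
 \inn{Sy,Dy}+\inn{Dy,Sy}\ge-c\,\inn{y,(1+D^2)^{1/2}y}.
\end{equation}
The right hand sides of \eqref{eq.LM} and \eqref{eq.vdD} allow only terms of first order.

\subsection{The main results}
In the first two theorems $S,T$ are self-adjoint regular operators in a Hilbert $C^*$-module. We begin by inserting a resolvent into \eqref{eq.LM}.

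\begin{theorem}\label{t.1}
Assume \textup{(D)}, and assume that for some $\lambda_0\in i\R\setminus\{0\}$
\begin{equation}\label{eq.new}
 \sq{(S+\lambda_0)^{-1}[S,T]y}\le C_0\sq y+C_1\sq{Sy}+C_2\sq{Ty},\qquad y\in\F,
\end{equation}
where $C_0,C_1,C_2\ge0$, $C_2<1$ and $C_1+C_2<4$. Then $S+T$ is self-adjoint and regular on $\W$. Neither of the numbers $1$ and $4$ can be increased.
\end{theorem}

If \eqref{eq.LM} holds, then \eqref{eq.new} holds with constants that tend to $0$ as $|\lambda_0|\to\infty$. But \eqref{eq.new} also allows $[S,T]$ to be of the size of $S^2$ and of $ST$. The next result needs only a one-sided bound and a weaker domain condition, and its range of constants is exact.

\begin{theorem}\label{t.2}
Let $\nu>0$ and $\alpha,\beta\ge0$. Assume that for both $\lambda=\pm i\nu$ there is a core $\E_\lambda$ of $T$ such that every $y\in(S+\lambda)^{-1}\E_\lambda$ lies in $\D(T)$ and satisfies
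\[
 \Re\inn{Ty,(S-\lambda)^{-1}[S,T]y}\le\alpha\sq{(S+\lambda)y}+\beta\sq{Ty},
\]
the left hand side being understood as in \eqref{eq.K} below. If
\[
 \beta<1\quad\text{and}\quad\alpha+\beta<2,
\]
then $S+T$ is self-adjoint and regular on $\W$. For every other $(\alpha,\beta)\in[0,\infty)^2$ there is a counterexample in Hilbert space.
\end{theorem}

Two more obvious ways of weakening \eqref{eq.LM} fail. Under (D), no form bound $\pm[S,T]\le1+f(|S|)+f(|T|)$ with $f$ unbounded implies even essential self-adjointness. Nor can $S$ be replaced in \eqref{eq.LM} by any superlinear function of $|S|$.

Our sums need not satisfy \eqref{eq.vdD}, so a new product criterion is needed. The terminology is recalled in Section \ref{s.KK}.

\begin{theorem}\label{t.3}
Let $(\A,X,S_X)$ and $(\mathcal B,Y,T_Y)$ be unbounded Kasparov modules for $(A,B)$ and $(B,C)$. Put $E=X\otimes_BY$ and $S=S_X\otimes1$. Let $D$ be a connection operator for $T_Y$ which has bounded commutators with $\A$ and satisfies $\D(D)\subset\D(S)$. Assume that there is a constant $c$ with
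\begin{equation}\label{eq.U}
 \|Sy\|\le c\,\bigl(\|(1-t)Sy+tDy\|+\|y\|\bigr),\qquad y\in\D(D),\quad 0<t\le1.
\end{equation}
Then $(\A,E,D)$ is an unbounded Kasparov module and represents the Kasparov product.
\end{theorem}

Condition \eqref{eq.U} follows from \eqref{eq.vdD}. It also holds for the sums $D=S+T$ of Theorems \ref{t.1} and \ref{t.2}, so that \cite[Theorem 1.2]{LM} extends to them.

We leave two questions open: the borderline $C_2=1$ in Theorem \ref{t.1}, and whether a first order form bound suffices when the resolvents of $S$ preserve all of $\D(T)$.

\subsection{Outline}
Section \ref{s.main} introduces a class of pairs covering Theorems \ref{t.1} and \ref{t.2}, compares it with earlier conditions and states the Main Theorem. This is proved in Section \ref{s.proof}, without using the results of \cite{LM}. Section \ref{s.opt} contains the counterexamples and Section \ref{s.KK} the proof of Theorem \ref{t.3}. A standard commutator estimate is recorded in the appendix.

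\section{Relatively anticommuting operators and sums}\label{s.main}

\subsection{Notation}
Let $E$ be a Hilbert module over a $C^*$-algebra $B$, and let $S,T$ be self-adjoint and regular in $E$; see \cite{Lan}. For an element $b$ of a $C^*$-algebra put $\Re b=(b+b^*)/2$. Inequalities between inner products are meant in $B$. The parameter $\lambda$ is always purely imaginary and nonzero. Thus $\sq{(S+\lambda)y}=\sq{Sy}+|\lambda|^2\sq y$.

\subsection{Relatively anticommuting operators}
For $y\in\W$ with $Sy\in\D(T)$ define
\begin{equation}\label{eq.K}
 K_\lambda y:=Ty+(S-\lambda)^{-1}T(S+\lambda)y .
\end{equation}
For $y\in\F$ this equals $(S-\lambda)^{-1}[S,T]y$.

\begin{dfn}\label{d.rel}
The pair $(S,T)$ is \emph{relatively anticommuting} if there is $\nu>0$ such that for both $\lambda=\pm i\nu$ the following hold.
\begin{enumerate}
\item There is a core $\E_\lambda$ of $T$ with $(S+\lambda)^{-1}\E_\lambda\subset\D(T)$.
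\item One of the estimates
\begin{align}
 \Re\inn{Ty,K_\lambda y}&\le\alpha\sq{(S+\lambda)y}+\beta\sq{Ty},\tag{a}\\
 \sq{K_\lambda y}&\le\alpha\sq{(S+\lambda)y}+\beta\sq{Ty}\tag{b}
\end{align}
holds for all $y\in(S+\lambda)^{-1}\E_\lambda$. Here $\alpha\ge0$ and $0\le\beta<1$, with $\alpha+\beta<2$ in case (a) and $\alpha+\beta<4$ in case (b).
\end{enumerate}
\end{dfn}

In (2) the vector $K_\lambda y$ is defined, because $y$ and $(S+\lambda)y$ lie in $\D(T)$. We do not ask that $Ty\in\D(S)$.

\subsection{Comparison with earlier conditions}

\begin{prop}\label{p.comp}
Under the hypotheses of Theorem \ref{t.1} the pair $(S,T)$ is relatively anticommuting. If \textup{(D)} and \eqref{eq.LM} hold, then both \textup{(a)} and \textup{(b)} hold with arbitrarily small $\alpha,\beta$.
\end{prop}

\begin{proof}
The element $\sq{(S\pm i\nu)^{-1}v}=\inn{v,(S^2+\nu^2)^{-1}v}$ decreases with $\nu$. Choose $\alpha>C_1$ with $\alpha+C_2<4$. Then choose $\nu\ge|\lambda_0|$ so large that (D) applies and $\alpha\nu^2\ge C_0$. Now \eqref{eq.new} gives (b) with $\beta=C_2$.

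Under \eqref{eq.LM}, estimate (b) holds with $\alpha,\beta=O(\nu^{-2})$. Since $2\Re\inn{Ty,K_\lambda y}\le\nu^{-1}\sq{Ty}+\nu\sq{K_\lambda y}$, estimate (a) holds with $\alpha,\beta=O(\nu^{-1})$.
\end{proof}

\begin{remark}
Suppose that $[S,T]=S\Theta+L$ on $\F$. Let $L$ obey \eqref{eq.LM} in place of $[S,T]$ with arbitrary constants, and let $\Theta$ obey it with $C_2<1$ and $C_1+C_2<4$. Then \eqref{eq.new} holds with admissible constants for large $|\lambda_0|$. The theorem of Lesch and Mesland is the case $\Theta=0$.
\end{remark}

\begin{example}
Let $\sigma_1,\sigma_2$ be Pauli matrices, and consider in $L^2(\R^2,\C^2)$
\[
 S=-i\sigma_1\partial_1,\qquad T=-i(\sigma_1\cos\vartheta+\sigma_2\sin\vartheta)\partial_2 .
\]
The symbol of $[S,T]$ is $2\xi_1\xi_2\cos\vartheta$. The quadratic form on the left of (a) has the symbol $2\cos^2\vartheta\cdot\xi_1^2\xi_2^2/(\xi_1^2+\nu^2)$. So (a) holds on Schwartz space with $\alpha=0$ and $\beta=2\cos^2\vartheta$. For $0<\cos^2\vartheta<1/2$ the pair is relatively anticommuting. It violates \eqref{eq.LM}, it violates \eqref{eq.sohr} in either order, and $D=S+T$ violates \eqref{eq.vdD}.
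\end{example}

\subsection{The Main Theorem}

\begin{theorem}\label{t.main}
Let $(S,T)$ be relatively anticommuting, and let $\lambda=\pm i\nu$ be as in Definition \ref{d.rel}. There is a constant $c$, depending only on the constants in \textup{(a)} or \textup{(b)}, such that for all real $t$ with $0<|t|\le1$:
\begin{enumerate}
\item $S+tT$ is self-adjoint and regular on $\W$;
\item $\sq{(S+\lambda)y}\le c^2\sq{(S+tT+\lambda)y}$ for all $y\in\W$;
\item $(S+\lambda)^{-1}\E_\lambda$ is a core for $S+tT$.
\end{enumerate}
\end{theorem}

With Proposition \ref{p.comp}, this gives the positive assertions of Theorems \ref{t.1} and \ref{t.2}.

The proof starts in Hilbert space. As in Sohr's method, we factor $S+tT+\lambda=(1+tU)(S+\lambda)$ and bound $1+tU^*$ from below. The new step is to pair $(1+tU^*)x$ with a combination of $x$ and $Ux$, instead of with $x$ alone. We then pass to modules by the localization technique of Pierrot \cite{Pie} and Kaad--Lesch \cite{KL}.

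\section{Proof of the Main Theorem}\label{s.proof}

\subsection{The basic inequality}
In this subsection and the next, $E$ is a Hilbert space. Fix $\lambda=\pm i\nu$, write $\E=\E_\lambda$, and put
\[
 U:=T(S+\lambda)^{-1},\qquad\D(U)=(S+\lambda)\W .
\]
Then $U$ is the adjoint of $(S-\lambda)^{-1}T$, and it is densely defined because $\E\subset\D(U)$. Hence $U^*$ is the closure of $(S-\lambda)^{-1}T$. In particular \emph{$\E$ is a core for $U^*$}. For $x\in\E$ and $y=(S+\lambda)^{-1}x$ we have
\begin{equation}\label{eq.UU}
 Ty=Ux,\qquad K_\lambda y=Ux+U^*x .
\end{equation}

\begin{lemma}\label{l.basic}
We have $\D(U^*)\subset\D(U)$. There are $\delta>0$ and $\rho\in(1,3]$, depending only on the constants in \textup{(a)} or \textup{(b)}, such that for $|t|\le1$ and $x\in\D(U^*)$
\begin{align}
 \delta\bigl(\|x\|^2+\|(1+tU)x\|^2\bigr)&\le\Re\inn{(1+tU)x,(\rho-tU^*)x},\label{eq.b1}\\
 \|x\|^2+\|(1+tU)x\|^2&\le c^2\|(1+tU^*)x\|^2,\qquad c:=5/\delta.\label{eq.b2}
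\end{align}
\end{lemma}

\begin{proof}
First let $x\in\E$. Put $h=(1+tU)x$ and $z=(1+tU^*)x$, and note that
\[
 m:=\Re\inn{x,h}=\Re\inn{x,z}.
\]
Multiply (a) by $t^2\le1$ and use \eqref{eq.UU}. This gives
\[
 \Re\inn{h-x,h+z-2x}\le\alpha\|x\|^2+\beta\|h-x\|^2,
\]
which expands to
\[
 (1-\beta)\|h\|^2+(2-\alpha-\beta)\|x\|^2\le(4-2\beta)m-\Re\inn{h,z}.
\]
In the same way (b) gives $\|h+z-2x\|^2\le\alpha\|x\|^2+\beta\|h-x\|^2$, that is,
\[
 (1-\beta)\|h\|^2+\|z\|^2+(4-\alpha-\beta)\|x\|^2\le2\bigl((4-\beta)m-\Re\inn{h,z}\bigr).
\]
Put $\rho=3-2\beta$ in case (a) and $\rho=3-\beta$ in case (b). In both cases we obtain $\delta>0$ with
\[
 \delta(\|x\|^2+\|h\|^2)\le(\rho+1)m-\Re\inn{h,z}.
\]
The right hand side equals $\Re\inn{h,(\rho+1)x-z}$, which is \eqref{eq.b1}. It also equals
\[
 \Re\inn{z,(\rho+1)x-h}\le\|z\|\,(4\|x\|+\|h\|)\le5\|z\|\,(\|x\|^2+\|h\|^2)^{1/2},
\]
which gives \eqref{eq.b2}.

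By \eqref{eq.b2} with $t=1$, a sequence in $\E$ converging in the graph norm of $U^*$ also converges in that of the closed operator $U$. Since $\E$ is a core for $U^*$, the lemma follows.
\end{proof}

\subsection{Self-adjointness in Hilbert space}
Let $0<|t|\le1$. By \eqref{eq.b2} the closed operator $1+tU^*$ is bounded below, so $1+tU$ is surjective. Therefore
\[
 S+tT+\lambda=(1+tU)(S+\lambda):\W\to E
\]
is surjective. This holds for both signs of $\lambda$, so the symmetric operator $S+tT$ is self-adjoint on $\W$. It follows that $1+tU$ and its adjoint are bijective, and that
\[
 \|(1+tU)^{-1}\|=\|(1+tU^*)^{-1}\|\le c .
\]
This proves (1) and (2).

For (3) we must show that $(1+tU)\E$ is dense. Let $u$ be orthogonal to it. By \eqref{eq.b2}, $u$ is also orthogonal to $(1+tU)\D(U^*)$. As $0<|t/\rho|\le1$, the operator $\rho-tU^*$ is surjective, so $u=(\rho-tU^*)x$ for some $x\in\D(U^*)$. For this $x$ the right hand side of \eqref{eq.b1} vanishes. Hence $x=0$ and $u=0$.

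\subsection{Regularity}
Now let $E$ be a Hilbert $B$-module. For a state $\omega$ of $B$, let $E^\omega$ be the Hausdorff completion of $E$ for the scalar product $\omega(\inn{\cdot,\cdot})$, and let $\iota_\omega:E\to E^\omega$ be the canonical map. Let $S^\omega$ be the closure of $\iota_\omega y\mapsto\iota_\omega Sy$, and define $T^\omega$ likewise. We use three facts from \cite[Theorem 3.1, Proposition 4.1, Theorem 4.2]{KL}.
\begin{itemize}
\item $S^\omega$ and $T^\omega$ are self-adjoint.
\item A subspace $L\subset E$ is dense if $\iota_\omega L$ is dense in $E^\omega$ for every state $\omega$.
\item A closed densely defined symmetric operator $D$ is self-adjoint and regular if both $D\pm i\nu$ have dense range.
\end{itemize}

The map $\iota_\omega$ intertwines the resolvents, and $\iota_\omega\E_\lambda$ is a core for $T^\omega$. Applying $\omega$ to (a) or (b), we see that $(S^\omega,T^\omega)$ is relatively anticommuting with the same constants. So the Hilbert space case applies to it.

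Inequality (2) therefore holds after applying any state, and hence it holds in $B$. It shows that the graph norm of $S+tT$ controls $\|Sy\|$ and $\|Ty\|$, so $S+tT$ is closed on $\W$. This domain is dense, since it contains $(S+\lambda)^{-1}\E_\lambda$. The subspace $(S+tT+\lambda)(S+\lambda)^{-1}\E_\lambda$ has dense image in every $E^\omega$, and thus is dense in $E$. This gives (1) and (3).\qed

\section{Optimality of the hypotheses}\label{s.opt}

All examples live in Hilbert space. Inequalities are understood to be vacuous where the right hand side is infinite.

\subsection{The range of the constants}

\begin{example}\label{e.1}
Let $S$ be unbounded and $T=-S$. Then (D) holds with $\E=\D(S)$, and $K_\lambda y=-2S^2(S-\lambda)^{-1}y$ has norm at most $2\|Sy\|$. So (a) holds whenever $\alpha+\beta\ge2$, estimate (b) whenever $\alpha+\beta\ge4$, and \eqref{eq.new} whenever $C_1+C_2\ge4$. But $S+T$ is not closed on $\W=\D(S)$.
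\end{example}

\begin{example}\label{e.2}
On $\bigoplus_{k\ge1}\C^2$ let $S=\bigoplus S_k$ and $T=\bigoplus T_k$, where
\[
 S_k=\begin{pmatrix}0&k^2\\k^2&0\end{pmatrix},\qquad T_k=\begin{pmatrix}k^3&0\\0&-k\end{pmatrix}.
\]
Take $\lambda=\pm i$, and let $\E_\lambda$ be the algebraic direct sum. For $U_k=T_k(S_k+\lambda)^{-1}$ one computes
\[
 (k^4+1)^2\Re(U_k^2)=\begin{pmatrix}-k^8-k^6&\frac\lambda2(k^4-k^8)\\[2pt] \frac{\bar\lambda}2(k^4-k^8)&-k^8-k^2\end{pmatrix}\le0 .
\]
By \eqref{eq.UU} this is (a) with $(\alpha,\beta)=(0,1)$. For $y_k=(1,-k)$ we have $(S_k+T_k)y_k=(0,2k^2)$ and $\|S_ky_k\|\ge k^3$. By the closed graph theorem, $S+T$ is not closed on $\W$.
\end{example}

These two examples cover all $(\alpha,\beta)$ excluded in Theorem \ref{t.2}, whose proof is now complete.

\subsection{Form bounds}
We use a classical source of symmetric operators that are not essentially self-adjoint. Given positive numbers $a_n$, $n\ge0$, with $a_{n+1}\ge2a_n$, put $a_{-1}=0$ and
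\[
 (\mathcal Ju)_n=a_nu_{n+1}+a_{n-1}u_{n-1}.
\]
Define $u,u'$ by $(u_0,u_1)=(1,0)$, $(u'_0,u'_1)=(0,1)$ and the recursion $w_{n+2}=-(a_n/a_{n+1})w_n$. Both sequences are in $\ell^2$, and
\begin{equation}\label{eq.flux}
 \mathcal Ju=0,\qquad\mathcal Ju'=a_0e_0,\qquad\inn{u,\mathcal Ju'}-\inn{\mathcal Ju,u'}=a_0\ne0 .
\end{equation}

\begin{prop}\label{p.form}
Let $0<\eps\le1/2$, and let $f:[0,\infty)\to[0,\infty)$ be continuous and unbounded. There are self-adjoint operators $S,T$ such that $S+T$ is not essentially self-adjoint on $\W$, although:
\begin{enumerate}
\item both $(S,T)$ and $(T,S)$ satisfy \textup{(D)};
\item $|2\Re\inn{Sy,Ty}|\le\|y\|^2+\|f(|S|)^{1/2}y\|^2+\|f(|T|)^{1/2}y\|^2$ on $\W$;
\item \eqref{eq.new} holds with $\lambda_0=i$, $C_0=C_1=5\eps$ and $C_2=1+5\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $a_n$ recursively with $a_0=1$, $a_{n+1}\ge a_n^2/\eps$ and $f(a_{n+2})\ge(a_na_{n+1})^2$. On $\ell^2$ consider the blocks $e_n\mapsto a_ne_{n+1}$, $e_{n+1}\mapsto a_ne_n$. Let $S$ be the direct sum of those with $n$ even. Let $T$ be the direct sum of those with $n$ odd, with $Te_0=0$.

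The finitely supported sequences form a core for $S$ and for $T$, and they are preserved by $S$, $T$ and all resolvents. This gives (1). We have
\[
 \|Sy\|^2+\|Ty\|^2=\sum_n(a_{n-1}^2+a_n^2)|y_n|^2 ,
\]
so they also form a core for $S+T$, which acts as $\mathcal J$. Hence $u,u'\in\D((S+T)^*)$, and this adjoint is not symmetric by \eqref{eq.flux}.

Each $e_n$ is an eigenvector of $|S|$ and of $|T|$, and one of the two eigenvalues is $a_n$. So (2) follows from
\[
 |2\Re\inn{Sy,Ty}|\le2\sum_na_na_{n+1}|y_n||y_{n+2}|\le\|y\|^2+\sum_nf(a_{n+2})|y_{n+2}|^2 .
\]

For (3) let $y\in\F$, $\lambda=\pm i$ and $x=(S+\lambda)y$. On the block spanned by $e_{2k},e_{2k+1}$ the resolvent of $S$ has norm at most $1/a_{2k}\le1$. Thus
\[
 \|(S-\lambda)^{-1}Tx\|^2\le\sum_ka_{2k+1}^2|x_{2k+2}|^2+\sum_k\frac{a_{2k+1}^2}{a_{2k+2}^2}|x_{2k+1}|^2 .
\]
The second sum is at most $\eps^2\|x\|^2$. In the first, $x_{2k+2}=a_{2k+2}y_{2k+3}+\lambda y_{2k+2}$, so
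\[
 a_{2k+1}|x_{2k+2}|\le\eps\bigl(a_{2k+3}|y_{2k+3}|+a_{2k+2}|y_{2k+2}|\bigr).
\]
Altogether $\|(S-\lambda)^{-1}Tx\|^2\le3\eps^2(\|x\|^2+\|Ty\|^2)$. By \eqref{eq.K},
\[
 \|K_\lambda y\|^2\le\|Ty\|^2+5\eps\,(\|x\|^2+\|Ty\|^2).\qedhere
\]
\end{proof}

Part (3) and Example \ref{e.1} complete the proof of Theorem \ref{t.1}.

\subsection{Superlinear operator bounds}

\begin{prop}\label{p.super}
Let $f:[0,\infty)\to[0,\infty)$ be continuous with $\limsup_{r\to\infty}f(r)/r=\infty$. There are self-adjoint operators $S,T$ satisfying \textup{(D)} and
\[
 \|[S,T]y\|\le\|f(|S|)y\|+\|Sy\|+2\|Ty\|,\qquad y\in\F,
\]
such that $S+T$ is not essentially self-adjoint on $\W$.
\end{prop}

\begin{proof}
Put $v_0=1$. Given $v_n$, choose $s_n\ge\max(2,v_n^2)$ with $f(s_n)\ge v_ns_n$, and put $v_{n+1}=a_n=v_ns_n$. Let the sequences $a,s,v$ act by multiplication. On $\ell^2\oplus\ell^2$ define, on the maximal domains,
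\[
 S(p,q)=(0,sq),\qquad T(p,q)=(\mathcal Jp+vq,\,vp).
\]
For $(p,q),(p',q')\in\D(T)$ the boundary term in Green's formula for $T$ is $a_n(\bar p_{n+1}p'_n-\bar p_np'_{n+1})$. It tends to $0$, because $a_np_{n+1}=(vp)_{n+1}$. So the maximal operator $T$ is symmetric. It is the adjoint of its restriction to the finitely supported vectors. Hence $T$ is self-adjoint and these vectors form a core. They are preserved by $(S+\lambda)^{-1}$, which gives (D).

For $y=(p,q)\in\W$ we have $a_np_n=(\mathcal Jp)_{n+1}-(vp)_{n+2}$, and therefore
\[
 \|ap\|\le\|\mathcal Jp\|+\|vp\|\le\|Sy\|+2\|Ty\| .
\]
On $\F$ we have $[S,T]y=(aq,ap)$ and $\|aq\|\le\|f(|S|)y\|$. This proves the estimate.

It also follows that $\W=\{(p,q):ap,sq\in\ell^2\}$, so the finitely supported vectors form a core for $S+T$. For $p\in\{u,u'\}$ the vector $(p,-s^{-1}vp)$ lies in $\D((S+T)^*)$, with image $(\mathcal Jp-s^{-1}v^2p,0)$. By \eqref{eq.flux}, $(S+T)^*$ is not symmetric.
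\end{proof}

In this example $a_n\le s_n^{3/2}$, so the norm of $[S,T](S+\lambda)^{-1}:\W\to\ell^2\oplus\ell^2$ tends to $0$ as $|\lambda|\to\infty$. Thus the resolvent in \eqref{eq.new} cannot be moved to the right of the anticommutator.

\section{The Kasparov product}\label{s.KK}

\subsection{Connection operators and consequences of Theorem \ref{t.3}}
In this section $A,B,C$ are separable and trivially graded. Hilbert modules are countably generated and $\mathbb Z/2$-graded, and $[\cdot,\cdot]$ is the graded commutator.

An operator \emph{has bounded commutators with} a $*$-algebra $\A$ if $\A$ preserves its domain and the commutators extend to adjointable operators. An \emph{unbounded Kasparov module} $(\A,X,S_X)$ is given by an odd self-adjoint regular operator $S_X$ such that $a(S_X\pm i)^{-1}$ is compact for $a\in A$, and which has bounded commutators with a dense $*$-subalgebra $\A\subset A$. Its class is that of the Kasparov module $(X,\chi(S_X))$, where $\chi=\frac2\pi\arctan$; see \cite{BJ} and \cite[Section 7]{LM}.

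Keep the notation of Theorem \ref{t.3}. For $\xi\in X$ let $|\xi\rangle:Y\to E$ be the map $\eta\mapsto\xi\otimes\eta$, with adjoint $\langle\xi|$. An odd self-adjoint regular operator $D$ in $E$ is a \emph{connection operator for $T_Y$} if there is a dense graded subspace $\X\subset X$ with the following property. For homogeneous $\xi\in\X$, the map $|\xi\rangle$ sends $\D(T_Y)$ into $\D(D)$, and
\[
 \Theta_\xi:=D|\xi\rangle-(-1)^{\partial\xi}|\xi\rangle T_Y
\]
extends to an adjointable operator. Write $D_t=(1-t)S+tD$ on $\D(D)$.

\begin{cor}
Let $T$ be a connection operator for $T_Y$ with $\X\subset\D(S_X)$, having bounded commutators with $\A$. If $(S,T)$ is relatively anticommuting, then $(\A,E,S+T)$ is an unbounded Kasparov module representing the Kasparov product.
\end{cor}

\begin{proof}
By Theorem \ref{t.main}(1), $D=S+T$ is self-adjoint and regular on $\W$. It has bounded commutators with $\A$, and it is a connection operator because $S|\xi\rangle=|S_X\xi\rangle$. Since $D_t=S+tT$, Theorem \ref{t.main}(2) gives \eqref{eq.U}.
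\end{proof}

The next corollary is an unbounded counterpart of the bound $[F_X\otimes1,F]\ge-\kappa$, $\kappa<2$, in the Connes--Skandalis criterion.

\begin{cor}\label{c.angle}
In Theorem \ref{t.3}, condition \eqref{eq.U} holds if there are $\kappa<2$ and $c\ge0$ such that for all $\tau>0$ and $y\in\D(D)$
\[
 \inn{Sy,Dy}+\inn{Dy,Sy}\ge-\frac\kappa2\bigl(\tau^{-1}\sq{Dy}+\tau\sq{Sy}\bigr)-c(\tau+\tau^{-1})\sq y .
\]
Condition \eqref{eq.vdD} implies such an estimate for every $\kappa>0$.
\end{cor}

\begin{proof}
For $t<1$ take $\tau=(1-t)/t$. This gives
\[
 \sq{D_ty}\ge(1-\kappa/2)\bigl(t^2\sq{Dy}+(1-t)^2\sq{Sy}\bigr)-c\sq y .
\]
Since $S$ is $D$-bounded by the closed graph theorem, \eqref{eq.U} follows. For the last claim use $c(1+D^2)^{1/2}\le\frac\kappa{2\tau}(1+D^2)+\frac{c^2\tau}{2\kappa}$.
\end{proof}

\begin{remark}
The uniformity in \eqref{eq.U} cannot be dropped, and $\kappa=2$ is not allowed. Take $A=B=C=Y=\C$, $T_Y=0$ and $X=\ell^2\oplus\ell^2$. Let $S$ and $D$ be the odd operators with $S^+e_n=(n+1)e_{n+1}$ and $D^+e_n=(n+1)^2e_n$. Every $D_t$ is self-adjoint on $\D(D)$, and the estimate with $\kappa=2$ holds trivially. But $S^+$ and $D^+$ have different indices.
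\end{remark}

We will use two standard results.
\begin{itemize}
\item[(CS)] \cite{CS}, \cite[\S18.4]{Bla}. Let $(E,\Phi)$ be a Kasparov module with $\Phi-\Phi^*$ compact. Suppose that $\Phi|\xi\rangle-(-1)^{\partial\xi}|\xi\rangle\chi(T_Y)$ is compact for all homogeneous $\xi\in X$, and that $[\chi(S),\Phi]$ is positive modulo compact operators. Then $(E,\Phi)$ represents the product.
\item[(TT)] \cite{Kas}, \cite[\S14.6]{Bla}. Let $\mathbb K$ be a separable graded $C^*$-algebra. In its multiplier algebra let $A_1,A_2$ be separable graded $C^*$-subalgebras and $\Delta$ a separable graded subspace, with $A_1A_2\subset\mathbb K$ and $[\Delta,A_1]\subset A_1$. Then there is an even multiplier $0\le M\le1$ such that $MA_1$, $(1-M)A_2$ and $[M,\Delta]$ lie in $\mathbb K$.
\end{itemize}

Here is the plan for proving Theorem \ref{t.3}. We rescale $D$ by a parameter $\eps\to0$, as in $E$-theory \cite{CH,HK}, and let $t\to0$ much faster. This gives a family of cycles $F$. We compare it with a family $F'$ built from Kasparov's formula for the product, and show that the difference becomes degenerate as $\eps\to0$.

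\subsection{Preparations}
Assume the hypotheses of Theorem \ref{t.3}. Let $J=\K(X)\otimes1$, the closed span of the operators $|\xi\rangle\langle\xi'|$. Fix an even $\phi\in C_c(\R)$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$, and put $\phi_n(x)=\phi(x/n)$. The first lemma is well known, compare \cite[Proposition 14]{Kuc} and \cite[Lemma 4.3]{MR}.

\begin{lemma}\label{l.conn}
Let $k\in J$, and let $\xi\in X$ be homogeneous.
\begin{enumerate}
\item $f(D)|\xi\rangle$ and $kf(D)$ are compact for $f\in C_0(\R)$.
\item $\chi(\eta D)|\xi\rangle-(-1)^{\partial\xi}|\xi\rangle\chi(T_Y)$ and $[\chi(\eta D),k]$ are compact for $\eta>0$.
\item $\|[h(\eta D),k]\|\to0$ as $\eta\to0$, for $h\in C[-\infty,\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For homogeneous $\xi\in\X$ put $T'=(-1)^{\partial\xi}T_Y$. The vectors $\xi b$ with $b\in B$ span a dense subspace of $X$. The operator
\[
 (D\pm i)^{-1}|\xi b\rangle=\bigl(|\xi\rangle-(D\pm i)^{-1}\Theta_\xi\bigr)(T'\pm i)^{-1}b
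\]
is compact, which gives (1). By \eqref{eq.app}, $(\chi(D)|\xi\rangle-|\xi\rangle\chi(T'))b$ is compact, and so is $[\chi(T'),b]$. This gives the first claim of (2) for $\eta=1$, and (1) extends it to all $\eta$. The second claim follows by combining the first with its adjoint. Lemma \ref{l.app}, applied to $|\xi\rangle$ and combined with its adjoint, gives (3) for $k=|\xi\rangle\langle\xi'|$ with $\xi,\xi'\in\X$. The general case follows by density.
\end{proof}

\begin{lemma}\label{l.Dt}
For $0<t\le1$ the triple $(\A,E,D_t)$ is an unbounded Kasparov module, and $(D_t\pm i)^{-1}$ is norm continuous in $t$.
\end{lemma}

\begin{proof}
The operator $S(D\pm i)^{-1}$ is bounded and has a densely defined formal adjoint, so it is adjointable. Since $t(D-S)=D_t-S$, condition \eqref{eq.U} gives $\|(D-S)y\|\le c't^{-1}\|(D_t\pm i)y\|$. By a Neumann series, if $D_t\pm i$ is bijective then so is $D_{t'}\pm i$ for $|t-t'|<t/c'$. Starting at $t=1$, we find that every $D_t$ is self-adjoint and regular, with norm continuous resolvent.

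For $a\in A$ we have $a\phi_n(S)\in J$, so $a\phi_n(S)(D\pm i)^{-1}$ is compact by Lemma \ref{l.conn}(1). Also $\|(1-\phi_n(S))(D\pm i)^{-1}\|=O(1/n)$. Hence $a(D\pm i)^{-1}$ is compact. So is $a(D_t\pm i)^{-1}$, because $(D\pm i)(D_t\pm i)^{-1}$ is adjointable. The commutators with $\A$ are clearly bounded.
\end{proof}

Let $I=(0,1]$. We choose a continuous function $t:I\to I$ with $t(1)=1$ and $t(\eps)\to0$, such that the families
\[
 s=\eps S,\qquad g=\eps\,t(\eps)D,\qquad z=\eps D_{t(\eps)}=g+(1-t)s
\]
satisfy
\begin{equation}\label{eq.fast}
 \lim_{\eps\to0}\|[af(s),h(g)]\|=0,\qquad a\in A,\ f\in C_0(\R),\ h\in C[-\infty,\infty].
\end{equation}
To do so, take a dense sequence of triples $(a_j,f_j,h_j)$. The operators $a_jf_j(\eps S)$ with $j\le n$ and $\eps\in[\frac1{n+1},\frac1n]$ form a compact subset of $J$. By Lemma \ref{l.conn}(3), the corresponding commutators have norm at most $1/n$ if $t$ is small enough on this interval. We arrange this for all $n\ge2$.

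By \eqref{eq.U}, the operators $(s\pm i)(z\pm i)^{-1}$ and $(g\pm i)(z\pm i)^{-1}$ are bounded uniformly in $\eps$. Taking adjoints, we get
\begin{equation}\label{eq.unif}
 \sup_\eps\|(z\pm i)^{-1}(s\pm i)\|<\infty,\qquad\sup_\eps\|(z\pm i)^{-1}(g\pm i)\|<\infty .
\end{equation}

\subsection{Two families of cycles}
Let $\mathbb E=C_0(I,E)$ and $\mathbb K=\K(\mathbb E)=C_0(I,\K(E))$. We write $\equiv$ for equality modulo the ideal $C_b(I,\K(E))$ of bounded norm continuous compact-valued functions. Define adjointable operators on $\mathbb E$ by
\[
 P=\chi(s),\qquad G=\chi(g),\qquad F=\chi(z).
\]
The functions $P$ and $G$ are norm continuous in $\eps$.

We apply (TT) to
\[
 A_1=C_0(I,J+\K(E)),\quad A_2=C^*\bigl(1-G^2,[P,G]\bigr),\quad\Delta=A+\C P+\C G .
\]
Its hypotheses hold by Lemma \ref{l.conn}(1),(2), because $A$ and $P_\eps$ multiply $J$ into itself and $k[P,G]=[kP,G]\pm[k,G]P$ for homogeneous $k\in J$. With the resulting $M$ put
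\[
 N=1-M,\qquad L=N^{1/2}+M(1-P^2),\qquad F'=\Re\bigl(M^{1/2}P+LG\bigr).
\]

\begin{lemma}\label{l.cycles}
For $\Phi\in\{F,F'\}$ and $a\in A$ we have $[\Phi,a]\equiv0$ and $a(\Phi^2-1)\equiv0$. At $\eps=1$, the operator $F$ equals $\chi(D)$ and $F'$ represents the Kasparov product.
\end{lemma}

\begin{proof}
By Lemma \ref{l.Dt}, the family $z$ is an unbounded Kasparov module over $C([\eps_0,1],C)$ for every $\eps_0>0$. This gives the claims about $F$. Likewise $[G,a]\equiv0$, and $[P,a]$ and $a(1-P^2)$ lie in $C_b(I,J)$. Note that $M^{1/2}k\equiv0$ for all $k\in C_b(I,J)$.

Put $F''=M^{1/2}P+N^{1/2}G$. Then $F''\equiv F''^*$ and $[F'',a]\equiv0$. Moreover
\[
 a(F''^2-1)\equiv aM(P^2-1)+aN(G^2-1)+aM^{1/2}N^{1/2}[P,G]\equiv0 .
\]
For every $\xi\in X$ the operator $M^{1/2}|\xi\rangle$ is compact at each $\eps$, so $F''|\xi\rangle-G|\xi\rangle$ is too. Also $[P,F'']\equiv2PM^{1/2}P\ge0$. By Lemma \ref{l.conn}(2) and (CS), $F''$ represents the product at $\eps=1$.

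Finally $aM(1-P^2)\equiv0$. Hence $a(F'-F'')\equiv0\equiv(F'-F'')a$, and the same statements hold for $F'$.
\end{proof}

On $\mathbb E\oplus\mathbb E^{\mathrm{op}}$, where the second summand has the opposite grading, consider the odd self-adjoint operator
\[
 \mathbb F=\begin{pmatrix}F&\Omega\\\Omega&-F'\end{pmatrix},\qquad\Omega=1-F^2 .
\]
Since $a\Omega\equiv0\equiv\Omega a$, it also satisfies $[\mathbb F,a]\equiv0$ and $a(\mathbb F^2-1)\equiv0$.

\subsection{Invertibility in the limit}
Consider the unital $C^*$-algebra of adjointable operators $Z$ on $\mathbb E$ with $\|[Z_\eps,a]\|\to0$ as $\eps\to0$, for all $a\in A$. Let $\Q$ be its quotient by the ideal of those $Z$ with $\|Z_\eps a\|\to0$ for all $a$.

By Lemma \ref{l.app}, the operators $h(s)$, $h(g)$ and $h(z)$ define elements of $\Q$ for $h\in C[-\infty,\infty]$. So does $M$. By \eqref{eq.fast} and the choice of $M$, the following relations hold in $\Q$:
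\begin{gather}
 [f(s),h(g)]=0,\qquad f\in C_0(\R),\ h\in C[-\infty,\infty],\label{eq.r1}\\
 [M,P]=[M,G]=0,\qquad N(1-G^2)=N[P,G]=0.\label{eq.r2}
\end{gather}

\begin{prop}\label{p.inv}
$\mathbb F$ is invertible in $M_2(\Q)$.
\end{prop}

\begin{proof}
A self-adjoint element that is not invertible has a kernel in some unital representation. So we let $\Q$ act unitally on a Hilbert space $H$ and show that $\mathbb F$ is injective on $H\oplus H$.

\emph{Step 1: an anticommuting model.}
Let $H_0$ be the closed span of the subspaces $f(s)h(g)H$ with $f,h\in C_0(\R)$. By \eqref{eq.r1} it reduces all functions of $s$ and of $g$, and both representations of $C_0(\R)$ on it are nondegenerate. They are thus the functional calculi of self-adjoint operators $\hat s,\hat g$ in $H_0$.

Let $H_n$ be the closed span of the $f(s)h(g)H$ with $f,h$ supported in $[-n,n]$. The union of the $H_n$ is dense in $H_0$. On $H_n$ the operators $\hat s,\hat g$ restrict to bounded operators, which anticommute by \eqref{eq.r1}. So $\hat z=\hat s+\hat g$ is essentially self-adjoint on $\bigcup H_n$, and there $\hat z^2=\hat s^2+\hat g^2$ commutes with $\hat s$ and $\hat g$.

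\emph{Step 2: identification of $F$.}
Write $1-\phi_n(s)\phi_n(g)=(1-\phi_n(g))+(1-\phi_n(s))\phi_n(g)$. By \eqref{eq.unif},
\[
 \sup_\eps\bigl\|(z\pm i)^{-1}\bigl(1-\phi_n(s)\phi_n(g)\bigr)\bigr\|=O(1/n).
\]
The element $\phi_n(s)\phi_n(g)\in\Q$ is self-adjoint with range in $H_0$. Hence both $(z\pm i)^{-1}$ vanish on $H_0^\perp$.

Next let $f,h\in C_c(\R)$ each be even or odd, and put $\varsigma=(-1)^{\partial f\partial h}$. Let $Z_\pm$ be the closure of $(z\pm i)^{-1}(g\pm i)$. From $z=g+(1-t)s$ we obtain the exact identity
\[
 f(s)h(g)=(z\pm i)^{-1}\Bigl((1-t)\,sf(s)\,h(g)+\varsigma\,(g\pm i)h(g)\,f(s)\Bigr)+Z_\pm[f(s),h(g)] .
\]
By \eqref{eq.unif} and \eqref{eq.r1} the last term vanishes in $\Q$, and so does the scalar function $t$. Therefore $(z\pm i)^{-1}(\hat z\pm i)v=v$ for all $v\in f(s)h(g)H$. It follows that $(z\pm i)^{-1}$ acts on $H_0$ as $(\hat z\pm i)^{-1}$.

Consequently $f(z)$ acts as $f(\hat z)\oplus0$ for $f\in C_0(\R)$. Since $Ff(z)=(\chi f)(z)$, the space $H_0$ reduces $F$, and
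\[
 F=\chi(\hat z)\ \text{ on }H_0,\qquad\Omega=0\ \text{ on }H_0^\perp .
\]
The function $1-\chi^2$ has no zeros. So $N(1-G^2)=0$ implies $Nh(g)=0$ for all $h\in C_0(\R)$, and thus $N=0$ on $H_0$. In particular $H_0\oplus H_0$ reduces $\mathbb F$.

\emph{Step 3: injectivity on $H_0^\perp\oplus H_0^\perp$.}
Here $\Omega=0$ and $F^2=1$, so only $F'$ has to be considered. By \eqref{eq.r1} and \eqref{eq.r2}, $L$ commutes with $M,P,G$, and
\[
 L[P,G]=N^{1/2}[P,G]+M[(1-P^2)P,G]=0 .
\]
Also $L(1-G^2)=M(1-P^2)(1-G^2)$ vanishes on $H_0^\perp$. Hence $F'^2=MP^2+L^2$ there. If $F'w=0$, then $N^{1/2}w$, $M(1-P^2)w$ and $M^{1/2}Pw$ all vanish. This forces $w=0$.

\emph{Step 4: injectivity on $H_0\oplus H_0$.}
Here $F'=\chi(\hat s)+(1-\chi(\hat s)^2)\chi(\hat g)$. Write $\chi(x)=x\psi(x^2)$ with $\psi>0$. On each $H_n$ we have
\[
 FF'+F'F=2\psi(\hat z^2)\Bigl(\hat s\chi(\hat s)+(1-\chi(\hat s)^2)\,\hat g\chi(\hat g)\Bigr)\ge0 ,
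\]
so $FF'+F'F\ge0$ on $H_0$. Suppose that $Fv+\Omega w=0$ and $\Omega v-F'w=0$. Then $FF'w=\Omega Fv=-\Omega^2w$, and so $\|\Omega w\|^2=-\Re\inn{w,FF'w}\le0$. The operator $\Omega=1-\chi(\hat z)^2$ is injective on $H_0$. Hence $w=0$, and then $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.3}]
By Lemma \ref{l.Dt}, $(\A,E,D)$ is an unbounded Kasparov module. By Proposition \ref{p.inv} there is a continuous odd function $\theta:\R\to[-1,1]$ which equals the sign function at $\pm1$ and on the spectrum of $\mathbb F$ in $M_2(\Q)$.

Since $\theta(\pm1)=\pm1$, we have $a(\theta(\mathbb F)-\mathbb F)\equiv0$. So $[\theta(\mathbb F),a]$ and $a(\theta(\mathbb F)^2-1)$ are norm continuous and compact-valued on $I$. They tend to $0$ as $\eps\to0$, because $\theta(\mathbb F)$ defines an element of $M_2(\Q)$ with square $1$.

Thus $\theta(\mathbb F)$ is a Kasparov $(A,C([0,1],C))$-module whose fibre at $0$ is the zero module. Its fibre at $1$ is a locally compact perturbation of $(E,\chi(D))\oplus(E^{\mathrm{op}},-F'_1)$. Hence $\chi(D)$ and $F_1'$ define the same class, and by Lemma \ref{l.cycles} this is the Kasparov product.
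\end{proof}

\appendix
\section{A commutator estimate}

The use of the arctangent here follows \cite{Kuc} and \cite[Section 7]{LM}.

\begin{lemma}\label{l.app}
Let $Z_1,Z_2$ be self-adjoint and regular in $E_1,E_2$. Let $k:E_2\to E_1$ be adjointable with $k\D(Z_2)\subset\D(Z_1)$, and suppose that $\Theta=Z_1k-kZ_2$ extends to an adjointable operator. Then for $\eta>0$
\begin{equation}\label{eq.app}
 \chi(\eta Z_1)k-k\chi(\eta Z_2)=\frac1\pi\sum_\pm\int_0^\eta(1\pm i\mu Z_1)^{-1}\Theta(1\pm i\mu Z_2)^{-1}\,d\mu .
\end{equation}
For every $h\in C[-\infty,\infty]$ we have $\|h(\eta Z_1)k-kh(\eta Z_2)\|\to0$ as $\eta\to0$, at a rate depending only on $h$ and on bounds for $\|k\|$ and $\|\Theta\|$.
\end{lemma}

\begin{proof}
We have $\partial_\mu\arctan(\mu x)=\frac1{2i\mu}\bigl((1-i\mu x)^{-1}-(1+i\mu x)^{-1}\bigr)$ and
\[
 (1\pm i\mu Z_1)^{-1}k-k(1\pm i\mu Z_2)^{-1}=\mp i\mu\,(1\pm i\mu Z_1)^{-1}\Theta(1\pm i\mu Z_2)^{-1}.
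\]
Integrate over $[\eta',\eta]$ and let $\eta'\to0$; note that $\chi(\eta'Z_j)\to0$ strongly. This gives \eqref{eq.app}, whose right hand side has norm at most $\eta\|\Theta\|$. The last assertion follows for polynomials in $\chi$ by the Leibniz rule, and these are dense in $C[-\infty,\infty]$.
\end{proof}

\end{document}
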